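\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{fed}{Definition}[section]
\newtheorem{teo}[fed]{Theorem}
\newtheorem{lem}[fed]{Lemma}
\newtheorem{cor}[fed]{Corollary}
\newtheorem{pro}[fed]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[fed]{Remark}
\newtheorem{exas}[fed]{Examples}
\numberwithin{equation}{section}

\newcommand{\hil}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\pint}[1]{\langle #1\rangle}
\DeclareMathOperator{\Preal}{Re}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[The Kaczmarz algorithm under random reshuffling]{Inner function techniques to study the Kaczmarz algorithm under random reshuffling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_1,\dots,P_N$ be orthogonal projections on a Hilbert space and let $\sigma$ be a uniformly random permutation. We study the product of the $P_i$ in the order $\sigma$ through the Taylor coefficients of an operator valued inner function. Our first main result gives
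$$
\E\norm{P_{\sigma(N)}\cdots P_{\sigma(1)}x}^2\leq \Big\|\frac1N\sum_{i}P_i\Big\|^{N/6}\norm{x}^2 .
$$
Thus the reshuffled Kaczmarz and Gauss--Seidel methods attain the rate guaranteed for independent sampling, up to an absolute constant in the number of steps. The Recht--R\'e inequality, which is false as conjectured, holds for positive contractions once its exponent is divided by $12$. Our second main result needs no conditioning hypothesis: the mean square residual of the last iterate has the optimal order $1/n$, both after $n$ independent steps and after $n/N$ reshuffled sweeps.

\medskip
\noindent\textbf{Keywords:} Kaczmarz algorithm; random reshuffling; inner functions; products of projections.

\noindent\textbf{AMS Mathematics Subject Classification:} 65F10, 47A63, 30J05, 90C25.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\varphi_1,\dots,\varphi_N$ be unit vectors that span a Hilbert space $\hil$. Their \textbf{frame bounds} are the best constants $\lambda,\Lambda>0$ such that
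$$
\lambda\norm{x}^2\leq\sum_{i=1}^N|\pint{x,\varphi_i}|^2\leq\Lambda\norm{x}^2,\qquad x\in\hil .
$$
The \textbf{Kaczmarz algorithm} recovers a vector from its inner products with the $\varphi_i$, correcting one of them at each step. If the initial error is $x$ and the indices $i_1,i_2,\dots$ are used, the error after $n$ steps is
$$
x_n=P_{i_n}\cdots P_{i_1}x,
$$
where $P_i$ is the orthogonal projection onto $\varphi_i^\perp$. The same recursion describes the Gauss--Seidel method, that is, coordinate descent for a quadratic function. A block of $N$ steps is called a \textbf{sweep}. There are three usual ways of choosing the indices.

\medskip

If the order is \textbf{cyclic}, the algorithm converges, but Sun and Ye \cite{SY} showed that it may need about $N^2$ times as many steps as with a random choice.

\medskip

If the indices are \textbf{independent}, the basic estimate is due to Strohmer and Vershynin \cite{SV} (see \cite{LL} for coordinate descent).

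\begin{teo}\label{SV}
For independent and uniformly distributed indices,
$\E\norm{x_n}^2\leq(1-\lambda/N)^n\norm{x}^2$.
\end{teo}

The third possibility is \textbf{random reshuffling}, where each sweep follows a fresh uniformly random permutation. It is widely used, and it is a standing question whether it always achieves the rate of Theorem \ref{SV}, at least up to a constant (see \cite{RR,OZ,SLY,LW}). Recht and R\'e \cite{RR} proposed to answer it through the inequality
\begin{equation}\label{eq RR}
\Big\|\frac1{N!}\sum_\sigma A_{\sigma(N)}\cdots A_{\sigma(1)}\Big\|\leq\Big\|\frac1N\sum_{i=1}^NA_i\Big\|^N
\end{equation}
for positive matrices, together with a mean square version. Lai and Lim \cite{LaiLim} disproved \eqref{eq RR} for $N=5$, and De Sa \cite{DeSa} gave explicit counterexamples.

The general estimates that we know of lose an unbounded factor. Oswald and Zhou \cite{OZ} proved that a reshuffled sweep multiplies the mean square error by at most $1-\lambda/(1+\Lambda)^2$. With the best relaxation parameter their loss is still of order $\Lambda$, which can be as large as $N$. Sun, Luo and Ye \cite{SLY} estimated the expected iterate, losing a factor $N$. Precise results are available for special classes of matrices \cite{LW,KLY}.

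\medskip

A related question arises when $\lambda$ is too small to be useful. One then asks for a bound on the \textbf{residual} $\frac1N\sum_i|\pint{x_n,\varphi_i}|^2$ that depends only on $n$ and $\norm{x}$. The order $1/n$ is easy for averages of independent iterates, but not for the last iterate. Varre, Pillaud-Vivien and Flammarion \cite{VPF} obtained $(\log n)/n$ with steps shortened by a factor $\log n$. For the algorithm itself, the order $n^{-1/4}$ was proved by Evron et al.\ \cite{Evron}, $n^{-1/2}$ by Attia et al.\ \cite{ASSK}, and $n^{-3/4}$ by Derezi\'nski and Dong \cite{DD}.

\medskip

In this paper we answer both questions. Our use of an inner function has a parallel in the work of Antezana and Garc\'ia \cite{AG} on the Kaczmarz algorithm for the monomials in $L^2$ of a singular measure (see also \cite{KM,HS}). They identify the auxiliary vectors of the algorithm with the projections of an orthonormal basis onto the model space of an inner function. The output of the algorithm is then a sequence of Taylor coefficients, controlled by Parseval's identity. For an arbitrary order of the projections the corresponding inner function is a Blaschke--Potapov product. We give each factor its own variable. The value at the origin is then the Kaczmarz sweep, and setting a variable equal to $1$ deletes a step.

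\medskip

Our first main result (Theorem \ref{main1}) follows from a differential inequality for the Hardy norms of this function on polydiscs of decreasing radius. It implies that six reshuffled sweeps achieve the bound that Theorem \ref{SV} gives for $N$ independent steps (Corollary \ref{AMGM}). We do not find the best constant, and in particular we do not decide the exact rate conjectured in \cite{KLY}. Our second main result (Theorem \ref{main2}) gives the order $1/n$ for the last residual, under independent sampling and under reshuffling.

Comparing a trajectory with the one obtained by deleting a single step is the method of algorithmic stability \cite{HRS}. It was applied to sampling without replacement in \cite{SKM,Evron,ASSK}. The main ingredients added here are the simultaneous control of all sets of deleted steps and the use of Parseval's identity for the reversed sweep.

\medskip

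Section 2 collects the facts on averaged operators and inner functions that we need. Section 3 treats first the linear rate and then the residual of the last iterate.

\section{Preliminaries on averaged operators and inner functions}

Throughout, $\hil$ is a separable complex Hilbert space. The real case follows by complexification.

\begin{fed}
Let $\kappa>0$. A linear operator $T$ on $\hil$ is \textbf{$\kappa$-averaged} if
\begin{equation}\label{eq averaged}
\norm{x-Tx}^2\leq\kappa\big(\norm{x}^2-\norm{Tx}^2\big),\qquad x\in\hil .
\end{equation}
Such an operator is a contraction. Its \textbf{defect operator} is $D=(I-T^*T)^{1/2}$.
\end{fed}

A self-adjoint $T$ is $\kappa$-averaged exactly when its spectrum lies in $[\frac{1-\kappa}{1+\kappa},1]$. In that case $0\leq I-T\leq\frac{1+\kappa}2D^2$, and therefore
\begin{equation}\label{eq CS}
|\pint{(I-T)x,y}|\leq\frac{1+\kappa}2\,\norm{Dx}\,\norm{Dy}.
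\end{equation}

\begin{exas}\label{ejemplos}
$\,$
\begin{itemize}
\item Positive contractions are $1$-averaged. For an orthogonal projection, $D=I-T$.
\item If $0\leq A\leq I$ and $0<\omega<2$, then $T=I-\omega A$ is $\kappa$-averaged with $\kappa=\omega/(2-\omega)$, and $D^2\geq\omega(2-\omega)A$. This covers the relaxed Kaczmarz method and gradient steps for least squares.
\end{itemize}
\end{exas}

\paragraph{Convention:} The defect operator of $T_i$ is denoted by $D_i$, and $B_i=I-T_i$.

\medskip

Let $T_1,\dots,T_n$ be $\kappa$-averaged, $x_0=x$ and $x_j=T_jx_{j-1}$. Telescoping gives the Parseval identity of the algorithm,
\begin{equation}\label{eq Parseval}
\sum_{j=1}^n\norm{D_jx_{j-1}}^2=\norm{x}^2-\norm{x_n}^2 .
\end{equation}
Let $x_n^j$ be the final vector when step $j$ is deleted. Then $x_n^j-x_n=T_n\cdots T_{j+1}B_jx_{j-1}$, so \eqref{eq averaged} and \eqref{eq Parseval} yield
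\begin{equation}\label{eq deletion}
\sum_{j=1}^n\norm{x_n^j-x_n}^2\leq\kappa\big(\norm{x}^2-\norm{x_n}^2\big).
\end{equation}

We will work with polynomials $F(z)=\sum_{S\subset\{1,\dots,N\}}F_S\prod_{i\in S}z_i$ with coefficients $F_S\in\hil$. For $r\geq0$ put
$$
\norm{F}_r^2=\sum_Sr^{|S|}\norm{F_S}^2,
$$
which is the square of the Hardy norm on the polydisc of radius $\sqrt r$. In particular $\norm{F}_0=\norm{F(0)}$. Counting each $S$ once for every element gives
\begin{equation}\label{eq derivada r}
\frac{\partial}{\partial r}\norm{F}_r^2=\sum_{i=1}^N\Big\|\frac{\partial F}{\partial z_i}\Big\|_r^2 .
\end{equation}
To each $T_i$ we attach the \textbf{elementary factor}
$$
b_i(z)=T_i+z_iB_i .
$$
It equals $T_i$ for $z_i=0$ and $I$ for $z_i=1$.

\begin{lem}\label{factor}
If $T_i$ is $\kappa$-averaged and $F$ does not depend on $z_i$, then
$$
\norm{F}_r^2-\norm{b_iF}_r^2=\norm{D_iF}_r^2-r\norm{B_iF}_r^2\geq(1-\kappa r)\norm{D_iF}_r^2 .
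$$
\end{lem}

\begin{proof}
The polynomials $T_iF$ and $z_iB_iF$ have no monomial in common. Hence $\norm{b_iF}_r^2=\norm{T_iF}_r^2+r\norm{B_iF}_r^2$. Now apply \eqref{eq averaged} to each coefficient.
\end{proof}

\begin{rem}
If the $T_i$ are orthogonal projections, the $b_i$ are unitary on the torus, so their products are inner. These are the products of Potapov \cite{Pot}. Suppose that $T_i=P_i$, set all the variables equal, and let $\Theta=b_1\cdots b_N$. The functions $b_1\cdots b_{j-1}\varphi_j$ form an orthonormal basis of the model space $H^2(\hil)\ominus\Theta H^2(\hil)$. Their projections onto the constants are $\gamma_j=P_1\cdots P_{j-1}\varphi_j$, and these satisfy the Kaczmarz recurrence $\gamma_j=\varphi_j-\sum_{k<j}\pint{\varphi_j,\varphi_k}\gamma_k$. This is the counterpart, for an arbitrary order, of \cite[Theorem 3.1]{AG}.
\end{rem}

\subsection{Random clocks}

Fix $T_1,\dots,T_N$. Let $u_1,\dots,u_N$ be independent and uniformly distributed in $(0,1)$. For $0\leq s\leq1$, let $\Pi(s)$ be the product of the $T_i$ with $u_i\leq s$, applied in increasing order of the $u_i$. Then $\Pi=\Pi(1)$ is a reshuffled sweep. We write $Q=\E\,\Pi$. Reversing the order shows that $Q$ is self-adjoint when all the $T_i$ are.

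For an $\hil$-valued random vector let $\Var X=\E\norm{X-\E X}^2$. We will use the Efron--Stein inequality in the following form, obtained by applying \cite[Theorem 3.1]{BLM} to each coordinate.

\begin{teo}[Efron--Stein]\label{ES}
Let $X,X^1,\dots,X^N$ be square integrable $\hil$-valued functions of $u_1,\dots,u_N$. If $X^i$ does not depend on $u_i$ for each $i$, then $\Var X\leq\sum_i\E\norm{X-X^i}^2$.
\end{teo}

\section{Main results}

\subsection{Linear convergence of reshuffled sweeps}

Suppose that $\sum_iD_i^2\geq\lambda I$. Then each independent uniform step multiplies the mean square error by at most $1-\lambda/N$, so $N$ such steps multiply it by at most $e^{-\lambda}$. Under reshuffling this argument breaks down, because the operators not yet used may all fix the current vector. The conclusion nevertheless survives, with a constant in the exponent.

\begin{teo}\label{main1}
Let $T_1,\dots,T_N$ be $\kappa$-averaged operators such that $\sum_iD_i^2\geq\lambda I$. Let $\delta\in(0,1]$ satisfy $\norm{D_i}^2\leq\delta$ for all $i$. If $\sigma$ is a uniformly random permutation, then for every $x\in\hil$
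$$
\E\norm{T_{\sigma(N)}\cdots T_{\sigma(1)}x}^2\leq e^{-c\lambda}\norm{x}^2,\qquad c=\frac{1-e^{-\delta}}{\delta(1+\kappa)} .
$$
One may always take $\delta=1$. For positive contractions this gives $c=\frac12(1-e^{-1})>0.316$.
\end{teo}

\begin{proof}
Let $F(s)$ be the polynomial obtained by applying to $x$ the factors $b_i$ with $u_i\leq s$, in increasing order of the $u_i$. Let $F^i(s)$ be defined in the same way with $b_i$ omitted. It depends neither on $z_i$ nor on $u_i$. Define
$$
G(s,r)=\E\norm{F(s)}_r^2,\qquad L(s,r)=\sum_{i=1}^N\E\norm{D_iF^i(s)}_r^2 .
$$
Conditioning on the set $\{i:u_i\leq s\}$ shows that these are polynomials in $(s,r)$. Moreover $G(0,r)=\norm{x}^2$, and $G(1,0)$ is the quantity to be estimated. We will bound $\partial_sG$ from above and $L$ from below.

\medskip

Put $q_i(F)=\norm{D_iF}_r^2-r\norm{B_iF}_r^2$. Just before time $u_i$ the current polynomial is $F^i(u_i)$. So, by Lemma \ref{factor}, almost surely
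$$
\norm{F(s)}_r^2=\norm{x}^2-\sum_{i:\,u_i\leq s}q_i\big(F^i(u_i)\big).
$$
Since the process $F^i(\cdot)$ is independent of $u_i$, we get
$$
G(s,r)=\norm{x}^2-\int_0^s\sum_{i=1}^N\E\,q_i\big(F^i(v)\big)\,dv .
$$
Differentiating, and using the inequality in Lemma \ref{factor},
\begin{equation}\label{eq ds}
\partial_sG\leq-(1-\kappa r)L .
\end{equation}

Now fix $s\in(0,1]$, drop it from the notation, and let $Z_i=\partial F/\partial z_i$. Note that $Z_i=0$ if $u_i>s$. The polynomial $F$ is affine in $z_i$ and equals $F^i$ for $z_i=1$. Hence
$$
F=(F^i-Z_i)+z_iZ_i,
$$
where $F^i$ and $Z_i$ do not depend on $z_i$. Consequently
\begin{align*}
\norm{D_iF}_r^2&=\norm{D_iF^i}_r^2-2\Preal\pint{D_iF^i,D_iZ_i}_r+(1+r)\norm{D_iZ_i}_r^2\\
&\leq\Big(1+\frac\kappa s\,\mathbf 1_{\{u_i\leq s\}}\Big)\norm{D_iF^i}_r^2+\delta\Big(1+r+\frac s\kappa\Big)\norm{Z_i}_r^2 .
\end{align*}
Take expectations and sum over $i$. On the left, the hypothesis applied to each coefficient of $F$ gives at least $\lambda G$. On the right, the event $\{u_i\leq s\}$ has probability $s$ and is independent of $F^i$, while $\sum_i\E\norm{Z_i}_r^2=\partial_rG$ by \eqref{eq derivada r}. Thus
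\begin{equation}\label{eq coercividad}
\lambda G\leq(1+\kappa)L+\delta\Big(1+r+\frac s\kappa\Big)\partial_rG .
\end{equation}

The last term is absorbed by letting the radius shrink with time. Set
$$
w(s)=e^{-\delta(1-s)},\qquad r(s)=\frac{1-w(s)}\kappa .
$$
Then $r(1)=0$, $1-\kappa r=w$ and $r'=-\delta w/\kappa$. Also $0\leq r(s)\leq(1-s)/\kappa$, so $1+r+s/\kappa\leq(1+\kappa)/\kappa$. As $\partial_rG\geq0$, along the curve $r=r(s)$ inequality \eqref{eq coercividad} gives
$$
\frac{\lambda}{1+\kappa}\,G\leq L+\frac\delta\kappa\,\partial_rG .
$$
Combining this with \eqref{eq ds},
$$
\frac{d}{ds}G\big(s,r(s)\big)\leq-w\Big(L+\frac\delta\kappa\,\partial_rG\Big)\leq-\frac{\lambda\,w(s)}{1+\kappa}\,G\big(s,r(s)\big).
$$
Since $\int_0^1w=(1-e^{-\delta})/\delta$, integration yields $G(1,0)\leq e^{-c\lambda}\norm{x}^2$.
\end{proof}

The scalars $T_i=(1-\lambda/N)^{1/2}$, with $N$ large, show that $c$ cannot exceed $1$. For the relaxed steps $I-\omega A_i$ of Examples \ref{ejemplos}, both $\kappa$ and $\delta$ can be taken to tend to $0$ with $\omega$, and then $c\to1$.

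\medskip

Our first consequence is a valid form of \eqref{eq RR} and of its mean square version.

\begin{cor}\label{AMGM}
If $A_1,\dots,A_N$ are positive contractions, then
$$
\E\norm{A_{\sigma(N)}\cdots A_{\sigma(1)}x}^2\leq\Big\|\frac1N\sum_iA_i^2\Big\|^{N/6}\norm{x}^2
$$
and
$$
\Big\|\frac1{N!}\sum_\sigma A_{\sigma(N)}\cdots A_{\sigma(1)}\Big\|\leq\Big\|\frac1N\sum_iA_i\Big\|^{N/12}.
$$
\end{cor}

\begin{proof}
Let $\mu=\norm{\frac1N\sum_iA_i^2}$ and $\norm{x}=1$. Theorem \ref{main1} applies with $\lambda=N(1-\mu)$. If $\mu\geq e^{-6/5}$, concavity of $v\mapsto1-e^{-v}$ gives
$$
1-\mu\geq\tfrac56\big(1-e^{-6/5}\big)\log(1/\mu)\geq0.58\log(1/\mu).
$$
The first inequality follows in this case because $0.316\cdot0.58>1/6$.

Suppose that $\mu<e^{-6/5}$. After $t$ steps the next index is uniform among $N-t$ indices. So the next step multiplies the mean square norm by at most $N\mu/(N-t)$. The whole sweep multiplies it by at most
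$$
\mu^NN^N/N!\leq(e\mu)^N\leq\mu^{N/6}.
$$
The second inequality follows from the first, from $\norm{\E X}^2\leq\E\norm{X}^2$, and from $A_i^2\leq A_i$.
\end{proof}

Successive sweeps are independent, so these estimates can be iterated.

\begin{cor}\label{metodos}
Perform $K$ reshuffled sweeps.
\begin{enumerate}
\item[i.)] For the Kaczmarz algorithm with lower frame bound $\lambda$,
$$
\E\norm{x_{KN}}^2\leq\min\big\{e^{-0.316\,\lambda K},\,(1-\lambda/N)^{KN/6}\big\}\norm{x}^2 .
$$
\item[ii.)] Let $f(y)=\frac12\pint{My,y}-\pint{h,y}$ on $\mathbb R^N$, where $M$ is positive definite with unit diagonal. For the Gauss--Seidel method,
$$
\E f(y_{KN})-\min f\leq e^{-0.316\,\lambda_{\min}(M)K}\big(f(y_0)-\min f\big).
$$
\end{enumerate}
\end{cor}

\begin{proof}
For (i), note that $\sum_i(I-P_i)\geq\lambda I$. For (ii), put $x=M^{1/2}(y-M^{-1}h)$, so that $f(y)-\min f=\frac12\norm{x}^2$. Minimizing in the $i$-th coordinate is the Kaczmarz step for the unit vector $\varphi_i=M^{1/2}e_i$, and $\sum_i(I-P_i)=M$.
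\end{proof}

For small $\lambda$ the rate is of the right order for every system, and not only in the worst case. The argument is that of the quantum union bound \cite{Gao,OV}.

\begin{pro}\label{reciproca}
Let $T_1,\dots,T_N$ be orthogonal projections, and let $\lambda$ be the bottom of the spectrum of $\sum_i(I-T_i)$. Then the top of the spectrum of $Q$ is at least $1-2\lambda$. If $\lambda\leq1/2$, then after $K$ reshuffled sweeps
$$
(1-2\lambda)^{2K}\leq\sup_{\norm{x}=1}\E\norm{x_{KN}}^2\leq e^{-0.316\,\lambda K}.
$$
\end{pro}

\begin{proof}
Fix an order and label the projections accordingly. Put $a=\Preal\pint{x-x_N,x}$ and $\varepsilon=\sum_i\norm{D_ix}^2$. Then $\norm{x}^2-\norm{x_N}^2\leq2a$. By \eqref{eq CS} and \eqref{eq Parseval},
$$
a=\sum_j\Preal\pint{B_jx_{j-1},x}\leq(2a\varepsilon)^{1/2}.
$$
So $a\leq2\varepsilon$. Averaging over the orders gives $I-Q\leq2\sum_i(I-T_i)$, which proves the first claim. The second follows from $\E\norm{x_{KN}}^2\geq\norm{Q^Kx}^2$ and Theorem \ref{main1}.
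\end{proof}

\begin{rem}
The updates of a Gibbs sampler with $N$ coordinates are orthogonal projections on the mean zero subspace of $L^2$. If the random scan has spectral gap $\gamma$, then $\lambda=N\gamma$. Hence the sampler that sweeps the coordinates in a fresh random order has spectral gap between $1-e^{-0.158N\gamma}$ and $2N\gamma$.
\end{rem}

\subsection{The residual of the last iterate}

We now drop the lower bound on $\sum_iD_i^2$. A finite sequence of random operators is \textbf{exchangeable} if its law is invariant under permutations. Sampling from a fixed family, with or without replacement, produces such a sequence.

\begin{teo}\label{main2}
Suppose that all the operators below are self-adjoint and $\kappa$-averaged.
\begin{enumerate}
\item[i.)] If $T_1,\dots,T_n$ are exchangeable and $x_j=T_j\cdots T_1x$, then
$$
\E\norm{D_nx_{n-1}}^2\leq\frac{1+2\kappa}n\norm{x}^2,\qquad
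\frac1n\sum_{j=1}^n\E\norm{D_jx_n}^2\leq\frac{2+6\kappa}n\norm{x}^2 .
$$
\item[ii.)] If $T_1,\dots,T_N$ are fixed and $x_{KN}$ is the result of $K\geq1$ reshuffled sweeps, then
$$
\frac1N\sum_{i=1}^N\E\norm{D_ix_{KN}}^2\leq\frac{20(1+\kappa)(1+2\kappa)(1+3\kappa)}{KN}\norm{x}^2 .
$$
\end{enumerate}
\end{teo}

Identity \eqref{eq Parseval} says that the residuals are summable along the trajectory. The point is to rule out a large residual at one prescribed time. In (ii) there is the further difficulty that steps from different sweeps are not exchangeable. We postpone the proof and first record what the theorem says about least squares.

\begin{cor}
Let $A_1,A_2,\dots$ be independent and identically distributed, with $0\leq A_j\leq I$ and mean $A$. Let $0<\omega<2$ and $x_j=(I-\omega A_j)x_{j-1}$. Then
$$
\E\pint{Ax_n,x_n}\leq\frac{2+\omega}{\omega(2-\omega)^2}\,\frac{\norm{x_0}^2}{n+1}.
$$
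In particular, the Kaczmarz algorithm with independent uniform indices satisfies
$$
\frac1N\sum_{i=1}^N\E|\pint{x_n,\varphi_i}|^2\leq\frac{3\norm{x}^2}{n+1}.
$$
\end{cor}

\begin{proof}
By Examples \ref{ejemplos} and independence, $\E\norm{D_{n+1}x_n}^2\geq\omega(2-\omega)\E\pint{Ax_n,x_n}$. Apply part (i) with $1+2\kappa=(2+\omega)/(2-\omega)$.
\end{proof}

\begin{rem}
The orders in Theorem \ref{main2} are optimal. Let $\hil=\mathbb C$ and $x=1$. If the $T_j$ are independent, equal to $0$ with probability $1/n$ and to $1$ otherwise, then $\E\norm{D_nx_{n-1}}^2\geq1/(en)$. If $KN\geq2$ and every $T_i$ equals $(1-\frac1{KN})^{1/2}$, the left side of (ii) is at least $1/(4KN)$.
\end{rem}

\subsubsection{Proof of Theorem \ref{main2}}

The first lemma is deterministic. It measures the total effect of deleting one step at a time.

\begin{lem}\label{borrar}
For self-adjoint $\kappa$-averaged operators $T_1,\dots,T_n$,
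$$
\sum_{j=1}^n\big(\norm{x_n^j}^2-\norm{x_n}^2\big)\leq(1+2\kappa)\big(\norm{x}^2-\norm{x_n}^2\big).
$$
\end{lem}

\begin{proof}
Let $\ell=\norm{x}^2-\norm{x_n}^2$. Run the algorithm backwards from $x_n$, setting $y_n=x_n$ and $y_{j-1}=T_jy_j$. Since $\pint{y_0,x}=\norm{x_n}^2$, expanding $\norm{y_0-x}^2\geq0$ gives $\norm{y_0}^2\geq2\norm{x_n}^2-\norm{x}^2$. Therefore \eqref{eq Parseval} for the reversed sweep yields
$$
\sum_{j=1}^n\norm{D_jy_j}^2=\norm{x_n}^2-\norm{y_0}^2\leq\ell .
$$
Now $\pint{x_n^j-x_n,x_n}=\pint{B_jx_{j-1},y_j}$. By \eqref{eq CS}, \eqref{eq Parseval} and the Cauchy--Schwarz inequality,
$$
2\sum_{j=1}^n|\pint{x_n^j-x_n,x_n}|\leq(1+\kappa)\sum_{j=1}^n\norm{D_jx_{j-1}}\,\norm{D_jy_j}\leq(1+\kappa)\ell .
$$
Adding \eqref{eq deletion} finishes the proof.
\end{proof}

\begin{lem}\label{intercambiable}
In the setting of part (i), let $\ell=\norm{x}^2-\E\norm{x_n}^2$. Then
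$$
n\,\E\norm{D_nx_{n-1}}^2\leq(1+2\kappa)\ell,\qquad\sum_{j=1}^n\E\norm{D_jx_n}^2\leq(2+6\kappa)\ell .
$$
\end{lem}

\begin{proof}
By exchangeability, $(T_j,x_n^j)$ has the same law as $(T_n,x_{n-1})$. Hence
$$
\E\norm{x_n^j}^2-\E\norm{x_n}^2=\E\norm{x_{n-1}}^2-\E\norm{x_n}^2=\E\norm{D_nx_{n-1}}^2,
$$
and the first inequality is the expectation of Lemma \ref{borrar}. For the second, use
$$
\norm{D_jx_n}^2\leq2\norm{D_jx_n^j}^2+2\norm{x_n^j-x_n}^2,
$$
the first inequality and \eqref{eq deletion}.
\end{proof}

For a reshuffled sweep, the second inequality already gives the contraction factor $(1+\lambda/(2+6\kappa))^{-1}$. So single deletions suffice for bounded $\lambda$. The higher Taylor coefficients are what produce the exponential decay in Theorem \ref{main1}.

\medskip

To pass to several sweeps we compare $\Pi$ with its mean $Q$.

\begin{lem}\label{media}
In the setting of part (ii), for every $y\in\hil$
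\begin{equation}\label{eq varianza}
\Var(\Pi y)\leq\frac\kappa{1+\kappa}\big(\norm{y}^2-\norm{Qy}^2\big).
\end{equation}
Moreover, every point $q$ of the spectrum of $Q$ satisfies $1+q\geq1/(1+2\kappa)$.
\end{lem}

\begin{proof}
Let $\ell(y)=\norm{y}^2-\E\norm{\Pi y}^2$. Apply Theorem \ref{ES} to $X=\Pi(s)y$, where $X^i$ is obtained by omitting $T_i$. By \eqref{eq deletion},
\begin{equation}\label{eq varianza s}
\Var(\Pi(s)y)\leq\kappa\big(\norm{y}^2-\E\norm{\Pi(s)y}^2\big)\leq\kappa\,\ell(y).
\end{equation}
Since $\norm{y}^2-\norm{Qy}^2=\ell(y)+\Var(\Pi y)$, the case $s=1$ gives \eqref{eq varianza}.

Write $\Pi=\Pi''\Pi'$, where $\Pi'=\Pi(1/2)$ and $\Pi''$ is the product of the remaining factors. Replacing each $u_i$ by $1-u_i$ shows that $(\Pi'')^*$ has the same law as $\Pi'$. Thus $\Pi'y$ and $(\Pi'')^*y$ have the same mean $m$ and the same variance. By the Cauchy--Schwarz inequality and \eqref{eq varianza s},
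$$
\pint{Qy,y}=\E\pint{\Pi'y,(\Pi'')^*y}\geq\norm{m}^2-\Var(\Pi'y)\geq-\kappa\big(\norm{y}^2-\norm{Qy}^2\big).
$$
Hence $q+\kappa(1-q^2)\geq0$ on the spectrum of $Q$. For $q\leq0$ this implies $-q\leq2\kappa(1+q)$, which is the claim. For $q>0$ the claim is trivial.
\end{proof}

The final step bounds a difference of powers by a holomorphic extension, as is customary for Ritt operators (see \cite{NZ}).

\begin{proof}[Proof of Theorem \ref{main2}]
Part (i) is contained in Lemma \ref{intercambiable}. For part (ii), let $a_k=\E\norm{x_{kN}}^2$. Condition on the first $K-1$ sweeps and apply Lemma \ref{intercambiable} to the last one. This gives
\begin{equation}\label{eq ultima}
\sum_{i=1}^N\E\norm{D_ix_{KN}}^2\leq(2+6\kappa)(a_{K-1}-a_K).
\end{equation}
For a bounded operator $M$ and $p\in\mathbb C$, define
$$
\Phi_p(M)=(1-p)M+p\,\E\,\Pi^*M\Pi,\qquad g(p)=\pint{\Phi_p^K(I)x,x}.
$$
Since the sweeps are independent, $a_k=\pint{\Phi_1^k(I)x,x}$. Hence
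$$
g(p)=\sum_{k=0}^K\binom Kkp^k(1-p)^{K-k}a_k,\qquad g'(1)=K(a_K-a_{K-1}).
$$
We claim that $\Phi_p$ is a contraction for the operator norm whenever
$$
|p-1|\leq\rho:=\frac1{10(1+\kappa)(1+2\kappa)} .
$$
Put $B=I-Q$ and $Y=\Pi-Q$. Since $\E Y=0$,
$$
\Phi_p(M)=(I-pB)M(I-pB)+p(1-p)BMB+p\,\E\,Y^*MY .
$$
The operator $I-pB$ is normal. So the Cauchy--Schwarz inequality gives $|\pint{\Phi_p(M)y,y'}|\leq\norm{M}\,\nu(y)\,\nu(y')$, where
$$
\nu(y)^2=\norm{(I-pB)y}^2+|p|\,|1-p|\,\norm{By}^2+|p|\Var(\Pi y).
$$
By \eqref{eq varianza}, $\nu(y)^2\leq\pint{\psi(Q)y,y}$, where $h=p-1$ and
$$
\psi(q)=|q-h(1-q)|^2+|p|\,|h|(1-q)^2+|p|\frac\kappa{1+\kappa}(1-q^2).
$$
For $|h|\leq1$ and $-1\leq q\leq1$, the three terms are respectively at most
$$
q^2+4|h|(1-q),\qquad4|h|(1-q),\qquad\frac\kappa{1+\kappa}(1-q^2)+2|h|(1-q).
$$
Therefore
$$
\psi(q)\leq1-(1-q)\Big(\frac{1+q}{1+\kappa}-10|h|\Big).
$$
By Lemma \ref{media}, this is at most $1$ on the spectrum of $Q$ when $|h|\leq\rho$. So $\nu(y)\leq\norm{y}$, and the claim is proved.

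It follows that $|g|\leq\norm{x}^2$ on the disc $|p-1|\leq\rho$. Cauchy's estimate gives $a_{K-1}-a_K\leq\norm{x}^2/(\rho K)$. Inserting this in \eqref{eq ultima} and dividing by $N$ completes the proof.
\end{proof}

\end{document}
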